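\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

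\begin{document}
\allowdisplaybreaks
\title{M\"uller-Zhang truncation at finite energy and the inviscid limit for isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a flow of finite energy on $\T^d$, $d\geq2$, that satisfies the isentropic Euler system up to a flux error of size $\eps$ in $L^1$. We show that it lies within $L^1$-distance $C\eps^\alpha$ of an exact weak solution, with an explicit $\alpha>0$. Vacuum, oscillations and concentrations are allowed. If $1<\gamma\leq1+2/d$ and the total energy does not increase, the exact solution satisfies the local energy inequality and has almost the same energy and initial data. In particular, every finite-energy Navier-Stokes flow of viscosity $\nu$ is $O(\nu^{\alpha/2})$-close to an entropy solution of the Euler system. The main step is a truncation theorem of M\"uller-Zhang type for an unbounded convex set, without any $L^\infty$-hypothesis. We also prove that the pressure cannot concentrate in the inviscid limit, and we show by an example that the approximation theorem fails in the $L^2$-norm of $\sqrt\rho\,u$.
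\end{abstract}

\section{Introduction}

Viscous and many other approximations of isentropic gas dynamics have the form
\begin{align}\label{eq:euler}
\begin{split}
\partial_t\rho+\diverg_xm&=\diverg_xS_0,\\
\partial_tm+\diverg_x\frac{m\otimes m}{\rho}+\nabla\rho^\gamma&=\diverg_xS',
\end{split}
\end{align}
where the flux error $S=(S_0,S')$ is small in an integral norm and the energy is bounded. In one space dimension, compensated compactness often yields convergence to an entropy solution, see e.g.\ \cite{CP10}. In several dimensions, Navier-Stokes flows are known to converge as long as the Euler system has a smooth solution \cite{S14}. Without such an assumption one obtains only a measure-valued solution in the limit, cf.\ \cite{B19,FH20}.

For incompressible fluids, Sz\'ekelyhidi and Wiedemann \cite{SW12} proved that all measure-valued solutions are limits of weak solutions. This is false for gases, as shown by Chiodaroli, Feireisl, Kreml and Wiedemann \cite{CFKW17}, see also \cite{GW21}. It is therefore not clear whether a slightly viscous flow of a gas has to resemble any solution of the Euler system.

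Convex integration turns subsolutions into solutions, and a subsolution is a divergence-free symmetric matrix field with values in a certain convex set $K$. One thus has to move a field that is close to $K$ in the mean into $K$. For gradients and compact $K$ this is the subject of the truncation theorems of Zhang \cite{Z92} and M\"uller \cite{M99}. With the Euler system in view, Gallenm\"uller \cite{G20} extended M\"uller's theorem to potentials of order at most two whose highest derivatives are uniformly bounded. Gallenm\"uller and Wiedemann \cite{GW23} used this to generate a class of compactly supported, vacuum-free measure-valued solutions by weak solutions when $\gamma=1+2/d$. They point out the difficulty of going beyond uniformly bounded sequences and of including the local energy inequality. The truncation of Behn, Gmeineder and Schiffer \cite{BGS23} needs no a priori bounds, but it gives no control of the distance to a prescribed convex set.

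In this paper we work with the energy bound alone. Theorem \ref{theo:main} states that every solution of \eqref{eq:euler} is within $L^1$-distance $C\|S\|_{L^1}^\alpha$ of an exact weak solution. For $\gamma\leq1+2/d$ and nonincreasing total energy, the latter is an entropy solution with almost the same energy and initial data. This gives an algebraic rate in the inviscid limit, in a strong norm, for the distance to the \emph{set} of entropy solutions. It holds for all finite-energy data and on every time interval, see Corollary \ref{cor:ns}.

The closest earlier results are due to Chen, Vasseur and Yu \cite{CVY21} and to Boutros and Markfelder \cite{BM26}. Starting from a weak inviscid limit or a dissipative solution, they construct global solutions for a dense set of data, with the global and the local energy inequality respectively. Passing to a weak limit discards the oscillations of the approximating flow, and our task is to retain them.

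Let us describe the obstacle when $S_0=0$ and $S'$ is symmetric. In the incompressible case one makes $-S'$ positive semidefinite by adding $|S'|I_d$, which the pressure absorbs. For a gas the pressure is determined by the density. If $(\rho,m)$ is kept fixed, only divergence-free stresses may be added. But a divergence-free stress dominating $f(x_1)\,\ee_1\otimes\ee_1$ has $L^1$-norm at least $\max f$. Hence the flow itself has to be changed. Since $K$ is unbounded and the field is merely integrable, the errors produced by a cut-off cannot be absorbed as in \cite{M99,G20}.

We therefore pass to the dual problem and truncate the \emph{test function}. We use mollification with a varying radius, which is the device of \cite{G20}, on the bad set of a maximal function as in \cite{AF84,Z92}. Two observations make this work. First, if the test function is mollified as a one-form, as in de Rham's regularization, then the error in its symmetric gradient is of second order in the slope $\delta$ of the radius. Secondly, the relevant test functions are almost monotone in space. Their mollified divergence therefore grows only like $\delta^{-1}$, and the total error is of order $\delta$. The dual problem is related to the concave maximization problem of Brenier \cite{Br18}.

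To reach the endpoint space $L^\gamma\times L^{2\gamma/(\gamma+1)}$ we show that the pressure does not concentrate if $S_0=0$ and $S'\to0$ in $L^1$. For exact solutions this follows from Serre's compensated integrability \cite{Se18}. We make his argument stable under $L^1$-errors by means of the regularization of Lasry and Lions \cite{LL86}.

Section \ref{sect:results} contains the statements and their immediate consequences. The theorems are proved in Section \ref{sect:proofs}. In Section \ref{sect:examples} we apply them to the Navier-Stokes system, and we construct approximate solutions that are far from all exact ones in the norm of the kinetic energy.

\section{Statement of the main results}\label{sect:results}

We fix $d\geq2$, $\gamma>1$ and $T,E_*>0$. Unless stated otherwise, constants depend only on these four numbers. Put $n=d+1$, $\T^d=\R^d/\Z^d$ and $Q=(0,T)\times\T^d$. The operators $D$ and $\diverg$ act on $z=(t,x)$, while $\nabla$ and $\diverg_x$ act on $x$. The standard basis of $\R^n$ is $\ee_0,\dots,\ee_d$, where $\ee_0$ is the time direction. We set
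\begin{align*}
U(\rho,m):=\begin{pmatrix}\rho&m^{\mathrm T}\\ m&\frac{m\otimes m}{\rho}+\rho^\gamma I_d\end{pmatrix},\qquad
\cE(\rho,m):=\frac{|m|^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1},
\end{align*}
and
\begin{align*}
\cH(\rho,m):=\frac{|m|^2}{2\rho}+\max\Big\{\frac1{\gamma-1},\frac d2\Big\}\rho^\gamma .
\end{align*}
It is understood that $\rho\geq0$, and that $m$ and all quotients by $\rho$ vanish where $\rho=0$. The integrals of $\cE$ and $\cH$ over $\T^d$ at time $t$ are denoted by $E(t)$ and $H(t)$. They are comparable, and $H=E$ if $\gamma\leq1+2/d$.

An \emph{approximate solution} with error $S\in L^1(Q;\R^{n\times d})$ is a pair $(\rho,m)$ with $E\in L^\infty(0,T)$, together with initial data $(\rho^0,m^0)$ of finite energy $E^0$, such that
\begin{align}\label{eq:weak}
\int_QU(\rho,m):Dw\dz+\int_{\T^d}(\rho^0,m^0)\cdot w(0,x)\dx=\int_QS:\nabla w\dz
\end{align}
for all $w\in C_c^\infty([0,T)\times\T^d;\R^n)$. Here $S_0$ is the first row of $S$ and $S'$ consists of the others. By mollification, \eqref{eq:weak} extends to compactly supported Lipschitz $w$. We say that the energy is \emph{nonincreasing} if $E$ agrees a.e.\ with a nonincreasing function bounded by $E^0$.

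If $S=0$, we speak of a \emph{weak solution}. An \emph{entropy solution} is a weak solution for which $\rho$, $1/\rho$ and $m$ are bounded and
\begin{align*}
\int_Q\Big(\cE\,\partial_t\varphi+(\cE+\rho^\gamma)\frac m\rho\cdot\nabla\varphi\Big)\dz+\int_{\T^d}\cE(\rho^0,m^0)\varphi(0,x)\dx\geq0
\end{align*}
for all nonnegative $\varphi\in C_c^\infty([0,T)\times\T^d)$. Finally, let
\begin{align*}
\alpha:=\frac{\gamma-1}{(d+2)(3\gamma-1)} .
\end{align*}

\begin{theo}\label{theo:main}
Let $0<\eps\leq1$ and let $(\rho,m)$ be an approximate solution with $E\leq E_*$ and $\|S\|_{L^1(Q)}\leq\eps$. Then there is a weak solution $(\tilde\rho,\tilde m)$ with $\tilde E\leq C$ such that
\begin{align}
\|(\tilde\rho,\tilde m)-(\rho,m)\|_{L^1(Q)}+\|\tilde H-H\|_{L^1(0,T)}&\leq C\eps^\alpha,\label{eq:main}\\
\|(\tilde\rho^0,\tilde m^0)-(\rho^0,m^0)\|_{W^{1,\infty}(\T^d)^*}&\leq C\eps^{\alpha/2}.\label{eq:data}
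\end{align}
If $\gamma\leq1+2/d$ and the energy of $(\rho,m)$ is nonincreasing, then $(\tilde\rho,\tilde m)$ can be chosen to be an entropy solution with $\tilde E^0\leq E^0+C\eps^\alpha$.
\end{theo}

No local energy inequality is required of $(\rho,m)$. When the continuity equation holds exactly, the norms in \eqref{eq:main} can be improved by means of the following estimate.

\begin{theo}\label{theo:pressure}
Let $(\rho,m)$ be an approximate solution with $E\leq E_*$ and $S_0=0$. Then for all $\lambda>0$
\begin{align*}
\int_{\{\rho>\lambda\}}\rho^\gamma\dz\leq C\big(\lambda^{-1/d}+\|S\|_{L^1(Q)}\big).
\end{align*}
\end{theo}

We write $v=m/\sqrt\rho$ and $\tilde v=\tilde m/\sqrt{\tilde\rho}$.

\begin{cor}\label{cor:norms}
There is $\alpha'=\alpha'(d,\gamma)>0$ such that, if $S_0=0$, the solution in Theorem \ref{theo:main} satisfies
\begin{align}
\|\tilde\rho-\rho\|_{L^\gamma(Q)}+\|\tilde m-m\|_{L^{2\gamma/(\gamma+1)}(Q)}+\|\tilde E-E\|_{L^1(0,T)}\leq C\eps^{\alpha'}\label{eq:endpoint}
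\end{align}
and, for every $k\geq1$,
\begin{align}
\|\tilde v-v\|_{L^2(Q)}\leq2\|v\|_{L^2(\{|m|>k\rho\})}+Ck\eps^{\alpha'}.\label{eq:kinetic}
\end{align}
\end{cor}

\begin{proof}
Below, $c$ stands for positive exponents depending on $d$ and $\gamma$. By \eqref{eq:main}, the set $A$ where $|(\tilde\rho,\tilde m)-(\rho,m)|>\eps^{\alpha/2}$ has measure at most $C\eps^{\alpha/2}$. Apply Theorem \ref{theo:pressure} to both flows with $\lambda^\gamma=\eps^{-\alpha/4}$. This gives
\begin{align*}
\int_A(\rho^\gamma+\tilde\rho^\gamma)\dz\leq2\lambda^\gamma|A|+C\lambda^{-1/d}+C\eps\leq C\eps^c .
\end{align*}
By H\"older's inequality, $m=\sqrt\rho\,v$ and $\tilde m$ are of size $C\eps^c$ in $L^{2\gamma/(\gamma+1)}(A)$. This bounds the first two terms in \eqref{eq:endpoint}. The bound on $\tilde H-H$ then controls the third, and it also yields $\|\tilde v\|_{L^2}^2\leq\|v\|_{L^2}^2+C\eps^c$.

Let $u_k=m/\rho$ on $\{|m|\leq k\rho\}$ and $u_k=0$ elsewhere. Then
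\begin{align*}
\|\tilde v-\sqrt{\tilde\rho}\,u_k\|_{L^2}^2=\int_Q\big(|\tilde v|^2-2\tilde m\cdot u_k+\tilde\rho|u_k|^2\big)\dz\leq\|v-\sqrt\rho\,u_k\|_{L^2}^2+Ck^2\eps^c .
\end{align*}
Since $\|(\sqrt{\tilde\rho}-\sqrt\rho)u_k\|_{L^2}^2\leq k^2\|\tilde\rho-\rho\|_{L^1}$, the triangle inequality gives \eqref{eq:kinetic}.
\end{proof}

The first term on the right of \eqref{eq:kinetic} cannot be omitted, see Proposition \ref{prop:jet}.

\begin{cor}\label{cor:sequences}
Let $\gamma\leq1+2/d$. Let $(\rho_j,m_j)$ be approximate solutions with the same data $(\rho^0,m^0)$, with nonincreasing energies, and with $S_j\to0$ in $L^1$. Then there are entropy solutions $(\tilde\rho_j,\tilde m_j)$ such that
\begin{align*}
(\tilde\rho_j,\tilde m_j)-(\rho_j,m_j)&\to0&&\text{in }L^1(Q),\\
\tilde E_j-E_j&\to0&&\text{in }L^1(0,T),\\
(\tilde\rho_j^0,\tilde v_j^0)&\to(\rho^0,v^0)&&\text{in }L^\gamma(\T^d)\times L^2(\T^d).
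\end{align*}
In particular, any Young measure generated by $(\rho_j,m_j)$ is generated by entropy solutions. Moreover, every weak solution with nonincreasing energy is a limit of entropy solutions, with strong convergence of $(\rho,v)$ in $L^\gamma(Q)\times L^2(Q)$.
\end{cor}

\begin{proof}
The first two limits follow from Theorem \ref{theo:main}. By \eqref{eq:data} the data converge weakly, and $\limsup_j\tilde E_j^0\leq E^0$. The kinetic and the internal energy are weakly lower semicontinuous in $(\rho,m)$, so each of them converges. Hence $\tilde\rho_j^0\to\rho^0$ in $L^\gamma$. Every weak limit point $\bar v$ of $\tilde v_j^0$ satisfies $\sqrt{\rho^0}\,\bar v=m^0$ and $\|\bar v\|_{L^2}\leq\lim_j\|\tilde v_j^0\|_{L^2}=\|v^0\|_{L^2}$. So $\bar v=v^0$, and the convergence is strong. For the last assertion let $\eps\to0$ and then $k\to\infty$ in Corollary \ref{cor:norms}.
\end{proof}

We now state the truncation theorem behind these results. Symmetric $n\times n$ matrices are written as $U=\left(\begin{smallmatrix}\rho&m^{\mathrm T}\\ m&M\end{smallmatrix}\right)$, so that $U\ee_0=(\rho,m)$. Those with $U\ee_0=0$ are called \emph{spatial} and are identified with $d\times d$ matrices. We write $J$ for the spatial matrix $I_d$. The set
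\begin{align*}
K:=\{U\,:\,\rho\geq0,\ U\geq\rho^\gamma J\}
\end{align*}
is closed, convex and unbounded. It contains all $U(\rho,m)$ and all positive semidefinite spatial matrices. Its interior consists of the matrices $U(\rho,m)+R$ with $\rho>0$ and $R$ a positive definite $d\times d$ matrix. We extend the two energies to $K$ by
\begin{align*}
\cE(U)=\tfrac12\tr M+c_\gamma\rho^\gamma,\qquad\cH(U)=\tfrac12\tr M+\max\{c_\gamma,0\}\rho^\gamma,\qquad c_\gamma:=\tfrac1{\gamma-1}-\tfrac d2 .
\end{align*}
The function $\cH$ is convex and nonnegative, and on $K$
\begin{align}\label{eq:Kbounds}
\cH(U)\leq C|U|,\qquad|U|+|U\ee_0|^{\frac{2\gamma}{\gamma+1}}\leq C(1+\cH(U)).
\end{align}
Let $\omega_h$ be a standard mollifier on $\R^n$ supported in $B_h(0)$, and let $Q_h=[h,T-h]\times\T^d$.

\begin{theo}\label{theo:truncation}
Let $U\in L^1(Q;K)$ satisfy $H(t):=\int_{\T^d}\cH(U(t,x))\dx\leq E_*$ and $\diverg U=\diverg_xS$, where $\|S\|_{L^1(Q)}\leq\eps$ and $0<\eps\leq1$. Then for all sufficiently small $h>0$ there is a smooth field $V\colon Q_h\to K$ such that
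\begin{align*}
\diverg V&=0,\\
\|(V-U)\ee_0\|_{L^1(Q_h)}&\leq C\eps^\alpha,\\
\int_{\T^d}\cH(V(t,x))\dx&\leq(\omega_h*H)(t)+C\eps^\alpha\quad\text{for all }t\in[h,T-h].
\end{align*}
\end{theo}

\begin{rem}
Theorem \ref{theo:main} does not assert compactness. The exact solution depends on the approximate one, its $L^\infty$-norm is not controlled, and its initial data are in general different. We do not claim that $\alpha$ is optimal. For $\gamma>1+2/d$ the function $\cE$ is not convex on $K$, and we do not know whether the last assertion of the theorem remains true. The same restriction on $\gamma$ appears in \cite{CVY21}.
\end{rem}

\section{Auxiliary results and proofs of the theorems}\label{sect:proofs}

For a vector field $w=(w_0,w')$ with values in $\R\times\R^d$ let $e(w)=\frac12(Dw+Dw^{\mathrm T})$. A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. A function on $\R^n$ is called periodic if it is invariant under $T\Z\times\Z^d$. We need two known facts.

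First, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $w\in C^1(\bar\Omega;\R^n)$. Then there is a rigid motion $a$ with
\begin{align}\label{eq:korn}
\|w-a\|_{L^1(\Omega)}\leq C_\Omega\|e(w)\|_{L^1(\Omega)},\qquad\|w\|_{L^1(\partial\Omega)}\leq C_\Omega\big(\|w\|_{L^1(\Omega)}+\|e(w)\|_{L^1(\Omega)}\big),
\end{align}
see \cite{T85,Ba15}. Secondly, with $\mathcal M$ the Hardy-Littlewood maximal operator, every $w\in C_c^\infty(\R^n;\R^n)$ satisfies
\begin{align}\label{eq:weaktype}
\Big|\Big\{\mathcal Me(w)+\sup_{s>0}|\omega_s*Dw|>L\Big\}\Big|\leq\frac CL\|e(w)\|_{L^1(\R^n)},
\end{align}
cf.\ \cite{H96}. Indeed, the identity $\partial_k\partial_jw_i=\partial_ke_{ij}+\partial_je_{ik}-\partial_ie_{jk}$ shows that $Dw$ arises from $e(w)$ by a smooth multiplier of degree zero. The supremum is thus bounded by $C\mathcal Me(w)$ plus a maximal truncated singular integral of $e(w)$, and both are of weak type $(1,1)$ \cite[Chapters I and II]{St70}.

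The following truncation of test functions is the core of the paper.

\begin{lem}\label{lem:test}
There is $C_0=C_0(d,T)$ with the following property. Let $w\in C_c^\infty(Q;\R^n)$ and $e=e(w)$. Suppose that $\|e\|_{L^1(Q)}\leq N$ and that, for some function $b\geq0$,
\begin{align}\label{eq:monotone}
\xi\cdot\nabla w'(t,x)\,\xi\geq-b(t)|\xi|^2\quad\text{for all }(t,x)\in Q,\ \xi\in\R^d .
\end{align}
Let $L>C_0N$ and $0<\delta\leq\frac14$, and let $\phi$ be a smooth, even probability density supported in the unit ball of $\R^d$. Then there are an open set $O\subset Q$ with $|O|\leq CN/L$ and a Lipschitz function $r\geq0$, with $r=0$ outside $O$ and $|Dr|\leq\delta$, such that the following holds. Put $\Psi_y(t,x):=(t,x+r(t,x)y)$, and let $G_y:=D\Psi_y$ in $O$ and $G_y:=I_n$ elsewhere. Then
\begin{align*}
\tilde w:=\int G_y^{\mathrm T}\,(w\circ\Psi_y)\,\phi(y)\dy
\end{align*}
is Lipschitz, has compact support in $Q$, and satisfies almost everywhere
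\begin{align}
|\nabla\tilde w|&\leq C\delta^{-n}L,\label{eq:testlip}\\
\Big|e(\tilde w)-\int G_y^{\mathrm T}(e\circ\Psi_y)G_y\,\phi(y)\dy\Big|&\leq C\delta\,(L+b(t)).\label{eq:testerror}
\end{align}
\end{lem}

\begin{proof}
Extend $w$ periodically to $\R^n$ and let $s_0$ be the diameter of a period cell. Let $O$ be the open periodic set of all $z$ such that
\begin{align*}
\frac1{|B_s|}\int_{B_s(z)}|e|>L\quad\text{or}\quad|\omega_s*Dw(z)|>L\qquad\text{for some }0<s\leq4s_0 .
\end{align*}
Integrating $\partial_\xi(w\cdot\xi)=\xi\cdot e\xi$ from $t=0$ along $n$ independent directions $\xi$ with $\xi\cdot\ee_0=1$ gives $\|w\|_{L^1(Q)}\leq CN$. We apply \eqref{eq:weaktype} to $\chi w$, where $\chi$ is a fixed cut-off equal to one on the $4s_0$-neighborhood of a period cell. It follows that $O$ has measure at most $CN/L$ per cell. In particular $O\neq\R^n$ if $C_0$ is large, and $\ell(z):=\dist(z,\R^n\setminus O)\leq s_0$.

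The regularized distance \cite[Chapter VI]{St70}, constructed on the torus and multiplied by a small multiple of $\delta$, is a periodic function $r\in C^\infty(O)$ with
\begin{align}\label{eq:radius}
C^{-1}\delta\ell\leq r\leq\delta\ell,\qquad|Dr|\leq\delta,\qquad|D^2r|\leq C\delta/\ell .
\end{align}
We extend it by zero. Since $G_y=I_n+(0,y)\otimes Dr$ in $O$,
\begin{align*}
\tilde w=\int(w\circ\Psi_y)\,\phi\dy+q\,Dr,\qquad q:=\int y\cdot(w'\circ\Psi_y)\,\phi\dy .
\end{align*}
The function $q$ is Lipschitz, and $|q|\leq r\|Dw\|_{L^\infty}$ because $\phi$ is even. So $q\,Dr$ has a bounded derivative in $O$ and tends to zero at $\partial O$. Hence $\tilde w$ is Lipschitz. It vanishes at all times at which $w$ does. Almost everywhere outside $O$ we have $D\tilde w=Dw$ and $|Dw|\leq L$, so both estimates hold there. In $O$ the chain rule gives
\begin{align}\label{eq:identity}
e(\tilde w)=\int G_y^{\mathrm T}(e\circ\Psi_y)G_y\,\phi\dy+q\,D^2r .
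\end{align}
Note also that $q=0$ and $\tilde a=a$ if $w$ is replaced by a rigid motion $a$.

Fix $z=(t,x)\in O$, write $\ell=\ell(z)$, and choose $z_*\notin O$ with $|z-z_*|=\ell$. The cylinder $Z=(t-2\ell,t+2\ell)\times B_{2\ell}(x)$ satisfies $B_\ell(z_*)\subset Z\subset B_{4\ell}(z_*)$, so $\int_Z|e|\leq CL\ell^n$. We use the rescaled inequalities \eqref{eq:korn}, the first on $Z$ and the second on its upper half. They provide a rigid motion $a$ such that $g=w-a$ satisfies
\begin{align}\label{eq:slice}
\frac1\ell\int_Z|g|+\int_{B_{2\ell}(x)}|g(t,\cdot)|\leq CL\ell^n .
\end{align}
In particular $|Da|\leq|\omega_\ell*Dw(z_*)|+|D\omega_\ell*g(z_*)|\leq CL$. Now $\tilde w=a+\tilde g$ with
\begin{align*}
\tilde g(t,x)=\int r^{-d}\phi\Big(\frac{\xi-x}r\Big)\Big[g(t,\xi)+\Big(\frac{\xi-x}r\cdot g'(t,\xi)\Big)Dr\Big]\dd\xi .
\end{align*}
By \eqref{eq:radius}, the $x$-derivatives of this kernel are bounded by $Cr^{-n}$. Thus \eqref{eq:slice} gives $|\nabla\tilde g(z)|\leq Cr^{-n}L\ell^n\leq C\delta^{-n}L$, which proves \eqref{eq:testlip}.

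\smallskip
\noindent\textbf{Claim:} $|g'(t,\cdot)|\leq C(L+b(t))\ell$ on $B_\ell(x)$.

By \eqref{eq:monotone}, the map $f(\xi)=g'(t,\xi)+b(t)(\xi-x)$ is monotone. Let $\xi\in B_\ell(x)$ with $f(\xi)\neq0$. If $\eta\neq0$ makes an angle of at most $\pi/3$ with $f(\xi)$, then
\begin{align*}
f(\xi+\eta)\cdot\eta\geq f(\xi)\cdot\eta\geq\tfrac12|f(\xi)||\eta| ,
\end{align*}
so $|f(\xi+\eta)|\geq\frac12|f(\xi)|$. Integrating over all such $\eta$ with $|\eta|<\ell$ yields $|f(\xi)|\leq C\ell^{-d}\int_{B_{2\ell}(x)}|f|$. The claim now follows from \eqref{eq:slice}.

\smallskip
Since $q$ is the same for $w$ and $g$, we obtain $|q(z)|\leq C(L+b(t))\ell$. Together with \eqref{eq:radius} and \eqref{eq:identity} this proves \eqref{eq:testerror}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:truncation}]
Let $Y$ be the convex set of triples $\tau=(w,\varphi,b)$, where $w\in C_c^\infty(Q;\R^n)$, $\varphi\in C(\bar Q;\R^n)$ with $|\varphi|\leq1$, and $b\in C([0,T])$ with $b\geq0$ and $\int_0^Tb\leq1$. For $V\in L^1(Q;K)$ put
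\begin{align*}
\cL(V,\tau):=\int_Q\Big(e(w):V+\varphi\cdot(V-U)\ee_0+b(t)\big(\cH(V)-\cH(U)\big)\Big)\dz .
\end{align*}
This is convex in $V$ and affine in $\tau$.

\smallskip
\noindent\textbf{Claim:} $\inf_V\cL(V,\tau)\leq C_1\eps^\alpha$ for every $\tau\in Y$.

Write $e=e(w)$ and define the lower semicontinuous function
\begin{align*}
\sigma(z):=\sup_{W\in K}\big(-e(z):W-\varphi(z)\cdot W\ee_0-b(t)\cH(W)\big).
\end{align*}
It is nonnegative, as $0\in K$. Restricting the supremum to finite subsets of $K$ and using monotone convergence, we see that $\inf_V\cL(V,\tau)=-\cI$, where
\begin{align*}
\cI:=\int_Q\big(\sigma+\varphi\cdot U\ee_0+b\,\cH(U)\big)\dz .
\end{align*}
We may assume $\cI\leq0$. Then $\int_Q\sigma\leq C$. Fix a closed ball in $K$ with center $U_*$ and radius $r_*>0$. Taking $W$ in this ball gives
\begin{align*}
\sigma\geq r_*|e|-e:U_*-C(1+b).
\end{align*}
As $\int_Qe=0$, we obtain $\|e\|_{L^1(Q)}\leq N$ with a constant $N$. Taking for $W$ large multiples of a spatial matrix $\xi\otimes\xi$ shows that \eqref{eq:monotone} holds wherever $\sigma$ is finite, hence everywhere. So Lemma \ref{lem:test} applies, with $L\geq1$ and $\delta$ to be chosen.

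Let $s:=(1-\delta)^{2/(\gamma-1)}$ and $U_y:=sG_yUG_y^{\mathrm T}$ for $|y|\leq1$. Since $G_y^{\mathrm T}\ee_0=\ee_0$, the density of $U_y$ is $s\rho$, and $U_y\ee_0=sG_yU\ee_0$. The matrix $G_yJ$ has vanishing first row and column, and its remaining block is $I_d+y\otimes\nabla r$. Therefore
\begin{align*}
U_y\geq s\rho^\gamma G_yJG_y^{\mathrm T}\geq s(1-\delta)^2\rho^\gamma J=(s\rho)^\gamma J,
\end{align*}
that is, $U_y\in K$. Moreover $\cH(U_y)\leq s(\cH(U)+C\delta|U|)$. We insert $W=U_y(z)$ in the definition of $\sigma(\Psi_y(z))$ and divide by $s$. As $\Psi_y$ does not change $t$ and is the identity outside $O$, this gives
\begin{align*}
U:G_y^{\mathrm T}(e\circ\Psi_y)G_y\geq-s^{-1}\sigma\circ\Psi_y-\varphi\cdot U\ee_0-b\,\cH(U)-3|U\ee_0|\mathbf 1_O-C\delta b|U| .
\end{align*}
The map $\Psi_y$ is a bi-Lipschitz bijection of $Q$ with Jacobian at least $1-\delta$. Hence $s^{-1}\int_Q\sigma\circ\Psi_y\leq\int_Q\sigma+C\delta$. We integrate against $\phi(y)\dy\dz$ and use \eqref{eq:testerror} to obtain
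\begin{align*}
\int_QU:e(\tilde w)\dz\geq-\cI-C\delta-C\delta\int_Q(L+b)|U|\dz-3\int_O|U\ee_0|\dz .
\end{align*}
The left-hand side equals $\int_QS:\nabla\tilde w$, which is at most $C\delta^{-n}L\eps$ by \eqref{eq:testlip}. With $\beta:=\frac{\gamma-1}{2\gamma}$, the bounds \eqref{eq:Kbounds} and H\"older's inequality now yield
\begin{align*}
-\cI\leq C\big(\delta^{-n}L\eps+\delta L+L^{-\beta}\big).
\end{align*}
Note that $\alpha=\frac\beta{(n+1)(1+\beta)}$. The claim follows by choosing $L=(4+C_0N)\eps^{-\alpha/\beta}$ and $\delta=L^{-1-\beta}$.

\smallskip
Let $(\tau_i)$ be dense in $Y$ for the norm of $C^1\times C\times C$, with $\tau_1=(0,0,1/T)$. For each $k$ there is $V_k\in L^1(Q;K)$ with $\cL(V_k,\tau_i)\leq2C_1\eps^\alpha$ for all $i\leq k$. Otherwise the convex sets
\begin{align*}
\{(\cL(V,\tau_i))_{i\leq k}:V\in L^1(Q;K)\}+[0,\infty)^k\qquad\text{and}\qquad(-\infty,2C_1\eps^\alpha]^k
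\end{align*}
would be disjoint. A separating functional would then provide a convex combination of the $\tau_i$ that violates the claim.

By the choice of $\tau_1$, the sequence $(V_k)$ is bounded in $L^1$. Hence $\limsup_k\cL(V_k,\tau)\leq2C_1\eps^\alpha$ for all $\tau\in Y$, and a subsequence converges weakly-$*$ to a measure $\mathcal V$ on $\bar Q$. The triples $(w,0,0)$ form a linear space, so $\diverg\mathcal V=0$ in $Q$. The triples $(0,\varphi,0)$ show that $(\mathcal V-U)\ee_0$ has total variation at most $2C_1\eps^\alpha$.

Put $V:=\omega_h*\mathcal V=\lim_k\omega_h*V_k$ on $Q_h$. This field is smooth and divergence-free, and it takes values in $K$ by convexity. It satisfies the first estimate as soon as $\|\omega_h*U-U\|_{L^1(Q_h)}\leq\eps^\alpha$. The second estimate at time $t$ follows from Jensen's inequality and Fatou's lemma, using the triple $(0,0,b)$ with $b=\int\omega_h(t-\cdot,x)\dx$.
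\end{proof}

Next we pass from subsolutions to solutions by the Baire category method of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. The density is frozen as in \cite{CVY21,DSW21}, and the energy flux is an additional unknown as in \cite{GK21,Ma23}; see also \cite{BM26}. We include the proof of the version we need.

\begin{prop}\label{prop:ci}
Let $I$ be a compact interval and let $V=U(\rho,m)+R$ be a smooth divergence-free field on $I\times\T^d$ with values in $\inter K$. Put $E_V(t)=\int_{\T^d}\cE(V)\dx$ and let $\eta>0$. Then there is a bounded $\tilde m$ such that, in the interior of $I\times\T^d$,
\begin{align*}
\diverg U(\rho,\tilde m)=0,\qquad\partial_t\cE(\rho,\tilde m)+\diverg_x\Big(\big(\cE(\rho,\tilde m)+\rho^\gamma\big)\frac{\tilde m}\rho\Big)=E_V'(t).
\end{align*}
Moreover, $\int_{\T^d}\cE(\rho,\tilde m)\dx=E_V(t)$ for a.e.\ $t$, and
\begin{align*}
\|\tilde m-m\|_{L^1}\leq\int\sqrt{\rho\tr R}\dz+\eta .
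\end{align*}
\end{prop}

\begin{proof}
We consider states $\zeta=(\mu,P,F)\in\R^d\times\R^{d\times d}_{\mathrm{sym}}\times\R^d$ and the operator
\begin{align*}
\cA\zeta:=\big(\diverg_x\mu,\ \partial_t\mu+\diverg_xP,\ \tfrac12\partial_t\tr P+\diverg_xF\big).
\end{align*}
The function $E_V'-\partial_t\cE(V)$ has zero spatial mean, so it equals $\diverg_xF_0$ for a smooth $F_0$. With $\rho=\rho(z)$, let
\begin{align*}
\zeta_0:=\Big(m,\ \frac{m\otimes m}\rho+R,\ F_0\Big),\qquad
\kappa_z(\mu):=\Big(\mu,\ \frac{\mu\otimes\mu}\rho,\ \Big(\frac{|\mu|^2}{2\rho^2}+\frac{\gamma\rho^{\gamma-1}}{\gamma-1}\Big)\mu\Big).
\end{align*}
Suppose that $\zeta(z)=\kappa_z(\tilde m(z))$ is bounded, and that $\zeta-\zeta_0$, extended by zero, is $\cA$-free on $\R\times\T^d$. Then $\tilde m$ satisfies all the asserted identities.

The point $\zeta_0(z)$ lies in the interior of the convex hull of $\kappa_z(\R^d)$. To see this, let $l\not\equiv0$ be affine and nonnegative on $\kappa_z(\R^d)$. The cubic part of $l\circ\kappa_z$ must vanish, so $l$ does not depend on $F$. Thus $l(\zeta)=A:\left(\begin{smallmatrix}\rho&\mu^{\mathrm T}\\ \mu&P\end{smallmatrix}\right)$ with a nonzero matrix $A\geq0$. Since $V-\rho^\gamma J$ is positive definite, $l(\zeta_0(z))>0$, as required.

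By compactness and continuity there is $\Lambda$ such that $\zeta_0(z)\in\inter\Sigma_z^{\mathrm{co}}$ for all $z$, where $\Sigma_z:=\kappa_z(\bar B_\Lambda(0))$. Let $X_0$ be the set of smooth $\zeta$ such that $\zeta(z)\in\inter\Sigma_z^{\mathrm{co}}$ for all $z$ and $\zeta-\zeta_0$ is $\cA$-free with compact support in the interior of $I\times\T^d$.

\smallskip
\noindent\textbf{Claim:} For every $\zeta\in X_0$ there are $\zeta_k\in X_0$ with $\zeta_k\rightharpoonup\zeta$ in $L^2$ and
\begin{align*}
\liminf_k\|\zeta_k-\zeta\|_{L^2}^2\geq c_d\int\dist^2(\zeta(z),\Sigma_z)\dz ,\qquad c_d>0 .
\end{align*}

Fix an interior point $z$. By Carath\'eodory's theorem, $\zeta(z)=\sum_{i\leq N_d}\lambda_i\kappa_z(\mu_i)$ is a convex combination, in which we let $\lambda_1$ be the largest weight. For some $i$ the vector $\bar\zeta=\frac12\lambda_i(\kappa_z(\mu_i)-\kappa_z(\mu_1))$ has length at least $\dist(\zeta(z),\Sigma_z)/(2N_d)$. Since $\zeta(z)\pm2\bar\zeta\in\Sigma_z^{\mathrm{co}}$, we have $\zeta(z')+[-1,1]\bar\zeta\subset\inter\Sigma_{z'}^{\mathrm{co}}$ for all $z'$ near $z$.

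Choose a unit vector $\xi'\in\R^d$ orthogonal to $\mu_i-\mu_1$, which is possible as $d\geq2$. Put $\xi=(-\mu_1\cdot\xi'/\rho(z),\xi')$. A direct computation gives $\cA(\xi)\bar\zeta=0$. As $\xi'\neq0$, the symbol $\cA(\xi)$ is surjective. As in \cite{R19}, consider the homogeneous polynomial symbol
\begin{align*}
\mathcal B:=\det(\cA\cA^{\mathrm T})\,\mathrm{Id}-\cA^{\mathrm T}\operatorname{adj}(\cA\cA^{\mathrm T})\cA ,
\end{align*}
which has even degree. It satisfies $\cA\mathcal B=0$, and $\mathcal B(\xi)\bar\zeta$ is a nonzero multiple of $\bar\zeta$. Let $0\leq\chi\leq1$ be a cut-off function. A suitable multiple of $\mathcal B(D)[\chi(z')\sin(k\xi\cdot z')\bar\zeta]$ is then $\cA$-free and equals $\chi(z')\sin(k\xi\cdot z')\bar\zeta+O(1/k)$ uniformly. Adding such waves on finitely many small disjoint balls, chosen by Vitali's theorem, proves the claim.

\smallskip
The weak closure $X$ of $X_0$ in $L^2$ is compact and metrizable. The identity from $X$ to $L^2$ with its strong topology is of Baire class one, so its points of continuity are dense. By the claim and a diagonal argument, each of them satisfies $\zeta(z)\in\Sigma_z$ almost everywhere. Take such points $\kappa_z(\tilde m_k)=(\tilde m_k,P_k,F_k)$ converging weakly to $\zeta_0$. Then
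\begin{align*}
|\tilde m_k-m|^2=\rho\tr P_k-2m\cdot\tilde m_k+|m|^2\rightharpoonup\rho\tr R .
\end{align*}
As the square root is concave, $\limsup_k\|\tilde m_k-m\|_{L^1}\leq\int\sqrt{\rho\tr R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $\eta=\eps^\alpha$. Let $V$ be given by Theorem \ref{theo:truncation} for $U=U(\rho,m)$, with $E_*$ replaced by a multiple. The number $h$ will be fixed at the end. Let $U_*\in\inter K$ be as above. Fields $\pi(t)J$ are divergence-free, and adding one increases $\cH$ by $\frac d2\pi(t)$. So there is a smooth $\pi_1\geq0$ such that
\begin{align*}
V_1:=(1-\eta)V+\eta U_*+\pi_1(t)J=:U(\rho_1,m_1)+R_1
\end{align*}
is divergence-free, takes values in $\inter K$, and satisfies $\int_{\T^d}\cH(V_1)\dx=\omega_h*H+C_2\eta$.

The stress $R_1$ need not be small, so we concentrate it on a small set before applying Proposition \ref{prop:ci}. Choose a smooth $1$-periodic function $a>0$ with $\int_0^1a=1$ and $\int_0^1\sqrt a\leq\eta$. Let $A$ be $1$-periodic with $A''=a-1$. For a large integer $k$ put $\Theta:=k^{-4}A(k^2t+kx_1)R_1$ and
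\begin{align*}
V_2:=V_1+\begin{pmatrix}\diverg_x\diverg_x\Theta&-(\partial_t\diverg_x\Theta)^{\mathrm T}\\-\partial_t\diverg_x\Theta&\partial_t^2\Theta\end{pmatrix}=U(\rho_1,m_1)+a(k^2t+kx_1)R_1+O(1/k).
\end{align*}
This field is divergence-free, and it takes values in $\inter K$ for large $k$. Write $V_2=U(\rho_2,m_2)+R_2$. As $k\to\infty$, averaging in $x_1$ gives $\int_{\T^d}\cH(V_2)\dx\to\int_{\T^d}\cH(V_1)\dx$ uniformly in $t$, and
\begin{align*}
\int_{Q_h}\sqrt{\rho_2\tr R_2}\dz\to\int_0^1\sqrt a\ \int_{Q_h}\sqrt{\rho_1\tr R_1}\dz\leq C\eta .
\end{align*}
Fix $k$ large. There is a smooth $\pi_2$ with $0\leq\pi_2\leq C\eta^2$ such that $V_3:=V_2+\pi_2(t)J=U(\rho_2,m_2)+R_3$ satisfies
\begin{align}\label{eq:profile}
\int_{\T^d}\cH(V_3)\dx=\omega_h*H+C_2\eta+\eta^2,
\end{align}
and we have
\begin{align*}
\|(\rho_2,m_2)-(\rho,m)\|_{L^1(Q_h)}+\int_{Q_h}\sqrt{\rho_2\tr R_3}\dz\leq C\eta .
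\end{align*}

Proposition \ref{prop:ci} now gives a bounded solution $(\rho_2,m_3)$ on $Q_h$ with $\|m_3-m\|_{L^1(Q_h)}\leq C\eta$. Since $\cH-\cE$ depends only on the density, $\int_{\T^d}\cH(\rho_2,m_3)\dx$ is given by \eqref{eq:profile}. Suppose that $\gamma\leq1+2/d$ and that $E$ is nonincreasing. Then \eqref{eq:profile} is the total energy, it is nonincreasing, and it is at most $E^0+C\eta$. In this case the local energy inequality holds.

It remains to adjust the time interval. Let $t_0\in(h,2h)$ be a Lebesgue point of $t\mapsto m_3(t,\cdot)\in L^2(\T^d)$. Then the equations, and the energy inequality if applicable, hold with initial data $(\rho_2,m_3)(t_0,\cdot)$. With $s=(T-h-t_0)/T$ we set
\begin{align*}
(\tilde\rho,\tilde m)(t,x):=\big(s^{\frac2{\gamma-1}}\rho_2,\ s^{\frac{\gamma+1}{\gamma-1}}m_3\big)(t_0+st,x).
\end{align*}
This scaling preserves the Euler system and the energy inequality, and it multiplies $\cE$ and $\cH$ by $s^{2\gamma/(\gamma-1)}\leq1$. As $h\to0$, the corresponding rescalings of $(\rho,m)$ and of $\omega_h*H$ converge in $L^1$ to $(\rho,m)$ and $H$, uniformly in $t_0$. So \eqref{eq:main} holds if $h$ is chosen small enough.

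Finally, test \eqref{eq:weak} for both flows with $(1-t/\vartheta)^+\varphi(x)$, where $\|\varphi\|_{W^{1,\infty}}\leq1$ and $0<\vartheta<T$. This bounds the left-hand side of \eqref{eq:data} by $C(\eta/\vartheta+\vartheta+\eps)$. The choice $\vartheta=\frac T2\sqrt\eta$ completes the proof.
\end{proof}

For the pressure estimate we use the periodic Monge-Amp\`ere equation \cite{L90}: for every smooth, positive, periodic $f$ of mean one there is a smooth convex $\psi$ such that $\psi-\frac12|z|^2$ is periodic and $\det D^2\psi=f$.

\begin{proof}[Proof of Theorem \ref{theo:pressure}]
Mollify $U(\rho,m)$ and $S$ with $\omega_h$. This gives smooth fields $U\colon Q_h\to K$ and $S$ with $\diverg U=\diverg_xS$ and the same bounds. We now write $\rho$ for the density of $U$. By Fatou's lemma it suffices to estimate $X:=\int_A\rho^\gamma\dz$, where $A=\{z\in Q_h:\rho\geq\lambda\}$. Assume $X>0$ and define $\Lambda$ by $\Lambda^n=T\lambda/(2X)$. We will show that
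\begin{align}\label{eq:X}
X\leq C\Lambda^{-1}+C\|S\|_{L^1}.
\end{align}
Since $C\Lambda^{-1}\leq\frac12X+C\lambda^{-1/d}$ by Young's inequality, this proves the theorem. As $X\leq C$, we may assume $\Lambda\geq2$.

We have $\int_A\Lambda^n\rho^{\gamma-1}\leq T/2$. So there is a smooth, positive, periodic $f$ of mean one with $f\geq\Lambda^n\rho^{\gamma-1}$ on the compact set $A$. Let $\psi$ be the corresponding solution of the Monge-Amp\`ere equation, and put
\begin{align*}
\tilde\psi(t,x):=\inf_{y\in\R^d}\ \sup_{\xi\in\R^d}\Big(\psi(t,y+\xi)-\frac\Lambda2|\xi|^2+\frac\Lambda2|x-y|^2\Big).
\end{align*}
The supremum is convex in $(t,x,y)$, so $\tilde\psi$ is convex in $(t,x)$. For each $t$, the function $\tilde\psi(t,\cdot)$ is the infimum of all paraboloids with Hessian $\Lambda I_d$ lying above $\psi(t,\cdot)$. Equivalently, $\frac\Lambda2|x|^2-\tilde\psi$ is the convex envelope in $x$ of $\frac\Lambda2|x|^2-\psi$. Therefore $\tilde\psi\geq\psi$ and $0\leq\nabla^2\tilde\psi\leq\Lambda I_d$. Moreover, $\tilde\psi-\frac12|z|^2$ is periodic and semiconvex, so $|D\tilde\psi-z|\leq C$.

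\smallskip
\noindent\textbf{Claim:} $U:D^2\tilde\psi\geq\Lambda\rho^\gamma$ at every point of $A$ where $\tilde\psi$ is twice differentiable in the sense of Alexandrov.

If $\tilde\psi=\psi$ at this point, then $D^2\tilde\psi\geq D^2\psi$. Since $\det U\geq\rho^{1+\gamma d}$ on $K$, the inequality between the arithmetic and the geometric mean gives
\begin{align*}
U:D^2\tilde\psi\geq n(f\det U)^{1/n}\geq n\Lambda\rho^\gamma .
\end{align*}
If $\tilde\psi>\psi$, then the convex envelope is affine on a spatial segment having the point in its interior, because the enveloped function is superlinear. So $\Lambda$ is an eigenvalue of $\nabla^2\tilde\psi$, and $U:D^2\tilde\psi\geq\rho^\gamma J:D^2\tilde\psi\geq\Lambda\rho^\gamma$. The claim follows.

\smallskip
We test the equation for the smooth field $U$ with $\chi(t)(D\tilde\psi-z)$, where $\chi\in C_c^\infty((h,T-h);[0,1])$ and $\int|\chi'|\leq2$. The measure $U:D^2\tilde\psi$ is nonnegative and $S_0=0$. Hence
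\begin{align*}
\Lambda\int_A\chi\rho^\gamma\dz&\leq\int\Big(\chi\tr U-\chi'\,U\ee_0\cdot(D\tilde\psi-z)+\chi\,S':(\nabla^2\tilde\psi-I_d)\Big)\dz\\
&\leq C+C\Lambda\|S\|_{L^1}.
\end{align*}
Letting $\chi$ increase to one gives \eqref{eq:X}.
\end{proof}

\section{Two examples of approximate solutions}\label{sect:examples}

\subsection{Vanishing viscosity}

The isentropic Navier-Stokes system is \eqref{eq:euler} with $m=\rho u$, $S_0=0$ and $S'=\nu\,\mathbb S(\nabla u)$, where
\begin{align*}
\mathbb S(\nabla u)=\nabla u+\nabla u^{\mathrm T}+\lambda_0(\diverg_xu)I_d
\end{align*}
for a fixed $\lambda_0\geq-2/d$. By a finite-energy weak solution we mean one whose energy is nonincreasing and which satisfies $\nu\int_Q\mathbb S(\nabla u):\nabla u\dz\leq E^0$. For the existence theory when $d=2,3$ and $\gamma>d/2$, see \cite{L98,FNP01}.

\begin{cor}\label{cor:ns}
Let $\gamma\leq1+2/d$ and $0<\nu\leq1$. Let $(\rho_\nu,m_\nu)$ be any finite-energy weak solution of the Navier-Stokes system with data $(\rho^0,m^0)$. Then there is an entropy solution $(\tilde\rho_\nu,\tilde m_\nu)$ of the Euler system with
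\begin{align*}
\|(\tilde\rho_\nu,\tilde m_\nu)-(\rho_\nu,m_\nu)\|_{L^1(Q)}+\|\tilde E_\nu-E_\nu\|_{L^1(0,T)}&\leq C\nu^{\alpha/2},\\
\|\tilde\rho_\nu-\rho_\nu\|_{L^\gamma(Q)}+\|\tilde m_\nu-m_\nu\|_{L^{2\gamma/(\gamma+1)}(Q)}&\leq C\nu^{\alpha'/2},
\end{align*}
where $C$ depends only on $d,\gamma,T,\lambda_0$ and $E^0$. As $\nu\to0$, its data $(\tilde\rho_\nu^0,\tilde v_\nu^0)$ converge to $(\rho^0,v^0)$ in $L^\gamma\times L^2$.

For every $\gamma>1$, the estimate \eqref{eq:endpoint} with $\eps=\sqrt\nu$ holds for some weak solution of the Euler system, and the pressures $\rho_\nu^\gamma$ are equi-integrable on $Q$ along every sequence $\nu\to0$.
\end{cor}

\begin{proof}
Since $|\mathbb S(\nabla u)|^2\leq C\,\mathbb S(\nabla u):\nabla u$, we have $\|S\|_{L^1}\leq C\|S\|_{L^2}\leq C\sqrt\nu$. If $C\sqrt\nu\leq1$, apply Theorem \ref{theo:main} and Corollary \ref{cor:norms}. Otherwise a constant solution satisfies the estimates. The data converge by the proof of Corollary \ref{cor:sequences}, and the last assertion follows from Theorem \ref{theo:pressure}.
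\end{proof}

Thus any concentration of energy in the inviscid limit is purely kinetic.

\subsection{A meandering jet}

Kinetic concentrations are a real obstruction to approximating $v$ in $L^2$. A thin, fast jet can be bent by a small stress, whereas the nonnegative stresses of a gas cannot keep it on a rapidly oscillating path.

\begin{prop}\label{prop:jet}
There are smooth stationary approximate solutions $(1,m_j)$ with bounded energy, whose errors have $S_0=0$ and tend to zero in $L^p(Q)$ for every $p<\infty$, such that
\begin{align*}
\liminf_{j\to\infty}\|\tilde v_j-m_j\|_{L^2(Q)}>0
\end{align*}
for every sequence of weak solutions $(\tilde\rho_j,\tilde m_j)$ with uniformly bounded energy.
\end{prop}

\begin{proof}
For large $j$ put $\ell=1/j$, $\theta=1/\log j$, $a=\ell^2/\theta^2$ and $g(x_1)=a\sin(2\pi x_1/\ell)$. Take $f\in C_c^\infty((-1,1))$ with $\int f^2=1$, and let $f_s(y)=s^{-1/2}f(y/s)$ and $F_s(y)=\int_{-\infty}^yf_s^2$. For $|x_2|\leq\frac12$ define
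\begin{align*}
m_j:=f_{\ell^3}\big(x_2-g(x_1)\big)\,\big(\ee_1+g'(x_1)\ee_2\big).
\end{align*}
Then $m_j$ is bounded in $L^2$, $\diverg_xm_j=0$, and $\diverg_x(m_j\otimes m_j)=f_{\ell^3}^2(x_2-g)\,g''\ee_2$. The last expression equals $\diverg_xS'$, where the only nonzero entries of $S'$ are
\begin{align*}
S'_{11}=-(f_\ell^2)'(x_2)\,g,\qquad S'_{12}=S'_{21}=f_\ell^2(x_2)\,g',\qquad S'_{22}=\big(F_{\ell^3}(x_2-g)-F_\ell(x_2)\big)g''.
\end{align*}
These are bounded by $C\theta^{-2}$ and vanish for $|x_2|>\ell$. So they tend to zero in every $L^p$ with $p<\infty$.

Choose $\kappa_1\in C_c^\infty((-3,3))$ with $\kappa_1(y)=y$ on $[-2,2]$, and a nonnegative $\kappa_0\in C_c^\infty(\R)$ with $\kappa_0\geq3$ on $[-3,3]$. Let $\psi_0$ be $1$-periodic with $\psi_0''(x_2)=\theta\big(a^{-1}\kappa_0(x_2/a)-\int\kappa_0\big)$ for $|x_2|\leq\frac12$, and set
\begin{align*}
\psi(x):=\psi_0(x_2)-\ell^2\sin(2\pi x_1/\ell)\,\kappa_1(x_2/a).
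\end{align*}
Then $|\nabla\psi|\leq C\theta$, and $\psi_{11}=4\pi^2\sin(2\pi x_1/\ell)\kappa_1(x_2/a)$ is bounded. For $|x_2|\leq3a$ and large $j$ we have $\psi_{22}\geq2\theta/a$ and $\psi_{12}^2\leq C\ell^2/a^2=C\theta^2/a$. Elsewhere $\psi_{11}=\psi_{12}=0$ and $\psi_{22}\geq-C\theta$. Hence, everywhere,
\begin{align*}
\xi\cdot\nabla^2\psi\,\xi\geq\psi_{11}\xi_1^2-C\theta|\xi|^2\quad\text{for }\xi\in\R^d,\qquad\Delta\psi\geq-C\theta .
\end{align*}

Fix a nonnegative $\chi\in C_c^\infty((0,T))$ with $\int\chi=1$. Testing the momentum equation of $(\tilde\rho_j,\tilde m_j)$ with $\chi\nabla\psi$ gives
\begin{align*}
\int_Q\chi\,\psi_{11}\,(\tilde v_j\cdot\ee_1)^2\dz\leq C\theta\to0 .
\end{align*}
On the support of $m_j$, however, $x_2/a=\sin(2\pi x_1/\ell)+O(\ell)$, and therefore
\begin{align*}
\int_Q\chi\,\psi_{11}\,(m_j\cdot\ee_1)^2\dz\to2\pi^2 .
\end{align*}
The two integrals differ by at most $C\|\tilde v_j-m_j\|_{L^2(Q)}$, which proves the assertion.
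\end{proof}

\end{document}
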